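\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{kostant}{Kostant's theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\CC{\mathbb C}\def\PP{\mathbb P}\def\EE{\mathbb E}\def\HH{\mathbb H}
\def\cO{\mathcal O}\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cM{\mathcal M}
\def\fg{\mathfrak g}\def\fn{\mathfrak n}\def\fsl{\mathfrak{sl}}
\def\ot{\otimes}\def\op{\oplus}\def\ul{\underline}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rank}\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\Def}{Def}\DeclareMathOperator{\im}{Im}

\title{Stability and rigidity of equivariant spaces of matrices}
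\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the image sheaf of an invariant space of matrices between two irreducible representations of any group is slope semistable, with polystable reflexive hull. For the spaces of constant rank that Landsberg and Manivel attach to the general linear and symplectic groups, we deduce that the image bundle is stable whenever the rank is not maximal. We also determine exactly which of these spaces are rigid and which are rank-critical.
\end{abstract}

\maketitle

\section{Introduction}

Linear spaces of matrices whose rank is constant, or merely never maximal, are an old subject. Since the work of Eisenbud and Harris \cite{EH} they are usually studied through sheaves on projective space. A subspace $V\subset\Hom(U,W)$ defines a morphism
$$\psi: U\ot\cO_{\PP V}\longrightarrow W\ot\cO_{\PP V}(1).$$
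Its image $\cE$ is a torsion free sheaf, and a vector bundle when the rank is constant.

Landsberg and Manivel \cite{LM} consider equivariant inclusions $V\subset \Hom(U,W)$, where $U$ and $W$ are irreducible modules for $GL(V)$ or $Sp(V)$. Their main theorem says that the rank is constant, and that $\cE$ is a homogeneous bundle, described by a module for a parabolic subgroup. They obtain finer properties in particular cases.

\medskip\noindent{\it Examples} \cite[\S\S 3.1, 4.2, 4.3, 6.2]{LM}.
\begin{enumerate}
\item The Koszul spaces $V\subset\Hom(\wedge^{k-1}V,\wedge^kV)$ are rank-critical.
\item The space $V\subset\Hom(S_2V,S_{21}V)$ is rigid but not rank-critical, and $\cE$ is stable.
\item The space $V\subset\Hom(S_{22}V,S_{221}V)$ has moduli, and $\cE$ is stable.
\item For $Sp_6$ and $V\subset\Hom(\wedge^{\langle2\rangle}V,\wedge^{\langle3\rangle}V)$, the bundle $\cE$ is stable.
\end{enumerate}

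In these cases stability is checked by listing the homogeneous subbundles, following Rohmfeld \cite{Ro}. Ottaviani and Rubei \cite{OR} and Rubei \cite{Ru} treated large classes of $SL(V)$-homogeneous bundles on $\PP^2$ and $\PP^3$ in this way. For other representations $V$, stable bundles were obtained from equivariant matrices of constant corank one in \cite{BFL}, and such matrices were classified in \cite{BFF}. The logarithmic tangent sheaves of determinants, whose stability is studied in \cite{FM}, are also images of equivariant matrices.

We prove a statement that needs no list of subsheaves, and no assumption on the group, on $V$ or on the rank.

\begin{thmA}
Let $U$ and $W$ be irreducible finite dimensional complex representations of any group $G$, and let $V\subset\Hom(U,W)$ be any submodule of dimension $m\ge2$. Then every $G$-invariant subsheaf $\cF\subset\cE$ with $0<\rk\cF<\rk\cE$ satisfies
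$$\slope(\cE/\cF)-\slope(\cF)\ \ge\ \frac1{m-1}.$$
Consequently $\cE$ is semistable and $\cE^{\vee\vee}$ is polystable.
\end{thmA}

The proof applies an eigenvalue estimate of Bourguignon--Li--Yau type twice, once in $U$ and once in $W$. In the setting of \cite{LM} we go further, and settle in all cases the three properties that appear in the examples.

\begin{thmB}
Let $G=GL(V)$ or $Sp(V)$, let $U,W$ be irreducible $G$-modules, and let $\psi:V\to\Hom(U,W)$ be a nonzero equivariant map whose constant rank is smaller than $\dim U$ and $\dim W$.
\begin{enumerate}
\item The bundle $\cE$ is stable.
\item The space $\psi(V)$ is rigid if and only if, up to transposition and twist by a character,
$$(U,W)=\begin{cases}
(S_{p,1^{k-2}}V,\ S_{p,1^{k-1}}V)&\text{for }G=GL(V),\\
(\wedge^{\langle k-1\rangle}V,\ \wedge^{\langle k\rangle}V)&\text{for }G=Sp(V),
\end{cases}$$
for some $k\ge2$ and $p\ge1$.
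\item It is rank-critical if and only if it belongs to this list, with $p=1$ when $G=GL(V)$.
\item For $G=GL(V)$, it is never contained in a larger space of constant rank.
\end{enumerate}
\end{thmB}

Part (4) was suggested in \cite[\S4.2]{LM} for $U=S_2V$, $W=S_{21}V$. For $GL(V)$ we also compute all the first order deformations (Proposition \ref{tangent}). We do not determine the obstructions in general.

\medskip\noindent{\it Overview:} Section 2 fixes the terminology. Theorem A is proved in section 3. In section 4 we place $\psi$ in a complex, which gives the stability of $\cE$ and reduces the study of deformations to Lie algebra cohomology. Sections 5 and 6 complete the proof of Theorem B for the two groups.

\section{Preliminaries}

\subsection{Notation}
The ground field is $\CC$, and $\PP V$ is the space of lines in $V$. We write $\ul U=U\ot\cO_{\PP V}$, and $\psi_v:U\to W$ for the matrix attached to $v\in V$. Throughout,
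$$m=\dim V,\qquad a=\dim U,\qquad b=\dim W,\qquad r=\rk\cE .$$
Transposition replaces $(U,W)$ by $(W^\vee,U^\vee)$. When the rank is constant it replaces $\cE$ by $\cE^\vee(1)$. Schur modules are denoted $S_\mu V$, and $\wedge^{\langle k\rangle}V$ is the $k$-th fundamental module of $Sp(V)$.

Replacing $G$ by the Zariski closure of its image in $GL(U)\times GL(W)$ does not change the invariant subspaces of $U\ot S^jV^\vee$ or $W\ot S^jV^\vee$. So it does not change the invariant subsheaves of $\ul U$ or $\ul W$. This closure has a faithful semisimple module. We therefore assume that $G$ is reductive, possibly disconnected.

\subsection{Stability}
The slope of a coherent sheaf of positive rank is its degree divided by its rank. A torsion free sheaf is \emph{stable} (resp.\ \emph{semistable}) if its nonzero subsheaves of smaller rank have smaller (resp.\ no larger) slope. It is \emph{polystable} if it is a direct sum of stable sheaves of the same slope.

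We use two standard facts, see \cite[\S1.6]{HL}. A torsion free sheaf that is not semistable has a unique maximal destabilizing subsheaf. In a semistable reflexive sheaf, the sum of the stable reflexive subsheaves of the same slope is a nonzero polystable reflexive subsheaf, the \emph{socle}.

\subsection{Rank criticality and rigidity}\label{defs}
Suppose that $\psi$ has constant rank $r$. For $e=0,1$, let
$$N_e=\{\beta\in\Hom(U,W)\ot S^eV^\vee \mid \beta_v(\ker\psi_v)\subset\im\psi_v\ \text{ for all }v\ne0\}.$$
The condition says that $\beta_v$ is tangent at $\psi_v$ to the variety of matrices of rank $r$.

The space $\psi(V)$ is \emph{rank-critical} if every larger subspace of $\Hom(U,W)$ contains a matrix of rank greater than $r$. This holds if $N_0=\psi(V)$, which is Draisma's criterion \cite{D}.

The linear maps $V\to\Hom(U,W)$ of constant rank $r$ form a quasi-projective variety $\cM$. We call $\psi$ \emph{rigid} if its orbit under $GL(V)\times GL(U)\times GL(W)$ is open in $\cM$. The tangent space to $\cM$ at $\psi$ is contained in $N_1$. Set
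$$\Def=N_1/\big(\End(W)\,\psi+\psi\,\End(U)\big).$$
The tangent space to the orbit is the preimage in $N_1$ of the subspace $\Def_0\subset\Def$ spanned by the products $x\psi_v$, for $x\in V^\vee$ and $v\in V$. Hence:
\begin{itemize}
\item if $\Def=\Def_0$, then $\psi$ is rigid;
\item if a curve in $\cM$ through $\psi$ has a derivative whose class is not in $\Def_0$, then $\psi$ is not rigid.
\end{itemize}

\section{Equivariant morphisms for an arbitrary group}

\subsection{A degree estimate}
Bourguignon, Li and Yau \cite{BLY} bound the first eigenvalue of a K\"ahler manifold by the degree of a balanced map to projective space. Arezzo, Ghigi and Loi \cite{AGL} extended this to maps to Grassmannians, and Biliotti and Ghigi \cite{BG} applied it to homogeneous bundles. We read their inequality in the opposite direction: on $\PP V$ the eigenvalue is known, so it bounds the degree. We give the proof because our sheaves may be singular.

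\begin{lemma}\label{degree}
Let $U$ be an irreducible $G$-module of dimension $a$, and let $\cF\subset\ul U$ be an invariant subsheaf of rank $s$. Then
$$-\deg\cF\ \ge\ \frac m{m-1}\,s\Big(1-\frac sa\Big).$$
\end{lemma}

\begin{proof}
Saturating $\cF$ can only increase its degree. So we may assume that $\cF$ is a subbundle outside an invariant subvariety $Z$ of codimension at least two. A maximal compact subgroup $K\subset G$ is Zariski dense, so it acts irreducibly on $U$. Fix $K$-invariant Hermitian products on $U$ and $V$, and give $\PP V$ the corresponding Fubini--Study metric of volume one.

For $x\notin Z$, let $\pi(x)\in\End(U)$ be the orthogonal projection onto the fiber of $\cF$ at $x$. We use the Hilbert--Schmidt norm on $\End(U)$. We claim that
\begin{equation}\label{energy}
\int_{\PP V\setminus Z}|d\pi|^2=-C\deg\cF,
\end{equation}
where $C>0$ depends only on $m$. Indeed, consider the embedding of the Grassmannian in $\End(U)$ by orthogonal projections. It sends a tangent vector $\phi\in\Hom(F,F^\perp)$ at a point $F$ to $\phi+\phi^*$, so it induces a universal multiple of the Pl\"ucker metric. The map from $\PP V\setminus Z$ to the Grassmannian is holomorphic. Therefore $|d\pi|^2$ is a constant multiple of the trace of the pull-back $\eta$ of the Pl\"ucker K\"ahler form. By Fubini's theorem on the variety of pointed lines, the integral of this trace is a constant multiple of the average of $\int_\Lambda\eta$ over all lines $\Lambda\subset\PP V$. Almost every line misses $Z$, and then $\int_\Lambda\eta=-\deg\cF$. This proves \eqref{energy}.

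Thus $\pi$ is bounded, and has square integrable derivative outside a subvariety of real codimension at least four. So it belongs to the Sobolev space $W^{1,2}(\PP V)$. Its mean $\bar\pi$ commutes with $K$ and has trace $s$, so $\bar\pi=\frac sa\,\mathrm{Id}$ by Schur's lemma. Let $\sigma$ be the first positive eigenvalue of the Laplacian. The Poincar\'e inequality gives
$$-C\deg\cF\ \ge\ \sigma\int|\pi-\bar\pi|^2=\sigma\, s\Big(1-\frac sa\Big).$$
To find $C/\sigma$, apply this to $\cO(-1)\subset\ul V$ and the group $GL(V)$. The entries of $\pi-\bar\pi$ are then the functions $v_i\bar v_j/|v|^2-\delta_{ij}/m$, which span the first eigenspace \cite{BGM}. So equality holds, and $C=\sigma(1-\frac1m)$.
\end{proof}

\subsection{Proof of Theorem A}
Let $\cF\subset\cE$ be invariant, of rank $r'$ with $0<r'<r$, and put $r''=r-r'$. The kernel of $\ul U\to\cE/\cF$ is invariant, of rank $a-r''$ and degree $-\deg(\cE/\cF)$. On the other side, $\cF(-1)$ is an invariant subsheaf of $\ul W$. Lemma \ref{degree} gives
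\begin{equation}\label{two}
\slope(\cE/\cF)\ge\frac m{m-1}\Big(1-\frac{r''}a\Big),\qquad
1-\slope(\cF)\ge\frac m{m-1}\Big(1-\frac{r'}b\Big).
\end{equation}
Since $a,b\ge r$, we have $r''/a+r'/b\le1$. Adding the two inequalities, we get
$$\slope(\cE/\cF)-\slope(\cF)\ge\frac m{m-1}-1=\frac1{m-1}.$$
In particular $\slope(\cF)<\slope(\cE)$. A maximal destabilizing subsheaf would be invariant, so $\cE$ is semistable.

The sheaves $\cE$ and $\cE^{\vee\vee}$ agree outside codimension two, so the same conclusions hold for $\cE^{\vee\vee}$. Its socle is invariant and has the same slope, hence has rank $r$. An inclusion of reflexive sheaves of equal rank and degree is an equality. So $\cE^{\vee\vee}$ is polystable. \qed

\begin{remark}\label{slopes}
The first inequality of \eqref{two} also holds for $\cF=0$, and the second for $\cF=\cE$. Hence $0<\slope(\cE)<1$ when $r<\min(a,b)$. For the Koszul spaces both are equalities.
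\end{remark}

\begin{remark}
Theorem A has no analogue for the kernel of $\psi$. For the adjoint action of $\fsl_3$, this kernel is $\cO(-1)\op\cO(-2)$, generated by $v$ and the traceless part of $v^2$.
\end{remark}

\subsection{A criterion for stability}
One cannot replace ``polystable'' by ``stable'' in Theorem A. Indeed, for any vector space $M$ the map $\psi\ot\mathrm{Id}_M$ satisfies the hypotheses for $G\times GL(M)$, and its image is $\cE\ot M$. The following criterion excludes this. A similar step appears in \cite[\S6]{OR}.

\begin{prop}\label{criterion}
In Theorem A, suppose that $G$ is connected and that $[\fg,\fg]$ is simple. If $\cE$ is locally free, $H^0(\cE)=U$ and $r<a$, then $\cE$ is stable.
\end{prop}

\begin{proof}
Since $\cE$ is polystable, its algebra of endomorphisms is a product of matrix algebras. As $U=H^0(\cE)$ generates $\cE$, it is a subalgebra of $\End(U)$, normalized by $G$. The connected group $G$ fixes its central idempotents, so by Schur's lemma it has a single factor $\End(M)$. Thus $\cE=\cE_0\ot M$ with $\cE_0$ stable, and $U=U_0\ot M$ with $U_0=H^0(\cE_0)$.

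Since $[\fg,\fg]$ normalizes $\End(M)$, it acts on $U$ through $\fsl(U_0)\op\fsl(M)$. A tensor product of two nontrivial modules of a simple Lie algebra is reducible: the adjoint module occurs in both endomorphism spaces, which yields a nonscalar invariant endomorphism of the product. So $U_0$ or $M$ is a line. In the first case $\cE_0=\cO$ and $r=a$, which is excluded. Hence $\cE=\cE_0$.
\end{proof}

\begin{question}
If $G$ is connected and simple, is $\cE$ stable as soon as $r<\min(a,b)$?
\end{question}

\section{The natural representation}

\subsection{General set-up}
From now on $G$ is $GL(V)$, of rank $\ell=m$, or $Sp(V)$, of rank $\ell=m/2$. Let $V_\mu$ be the irreducible $G$-module of highest weight $\mu=\sum_{i=1}^\ell\mu_i\epsilon_i$, and let $e_i\in V$ have weight $\epsilon_i$. After a transposition in the symplectic case, we have $U=V_\mu$ and $W=V_\nu$ with $\nu=\mu+\epsilon_k$. The map $\psi$ is unique up to scale. Its rank is constant since $G$ is transitive on $\PP V$ \cite{LM}.

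If $k=1$, then $W$ is the Cartan product of $V$ and $U$, and $\psi_v$ is injective. For $GL(V)$, the case $k=m$ is the transpose of this one. So we assume that
$$2\le k\le m-1\ \text{ for }GL(V),\qquad 2\le k\le\ell\ \text{ for }Sp(V).$$

Let $\hat\fg$ be $\mathfrak{gl}(\CC\op V)$ or $\mathfrak{sp}(\CC^2\op V)$ respectively. We write its weights as $\gamma=(\gamma_0,\dots,\gamma_\ell)$ and its irreducible modules as $L_\gamma$. We grade $\hat\fg$ and its modules by the coordinate $\gamma_0$ of the weights. Let $\fn\subset\hat\fg$ be the part of positive degree. For $GL(V)$ it is the abelian Lie algebra $V^\vee$. For $Sp(V)$ it is the Heisenberg algebra $V^\vee\op\CC z$, with $z$ central of degree two. We view vectors of $V$ as linear forms on $\fn$ vanishing on $z$. We will use the following case of \cite[Theorem 5.14]{K}.

\begin{kostant}
For $0\le j\le\ell$, the cohomology $H^j(\fn,L_\gamma)$ is concentrated in degree $\gamma_j-j$. It is the irreducible $G$-module of highest weight
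$$\gamma^{(j)}=(\gamma_0+1,\dots,\gamma_{j-1}+1,\gamma_{j+1},\dots,\gamma_\ell).$$
A highest weight vector is the class of $e_1\wedge\dots\wedge e_j\ot u$, where $u\in L_\gamma$ is a nonzero vector of extremal weight $(\gamma_j,\gamma_0,\dots,\gamma_{j-1},\gamma_{j+1},\dots,\gamma_\ell)$.
\end{kostant}

To $\psi$ we attach the $\hat\fg$-module $L=L_\lambda$, where
$$\lambda=(\lambda_0,\dots,\lambda_\ell)=(\mu_1-1,\dots,\mu_{k-1}-1,\ \mu_k,\ \mu_k,\ \mu_{k+1},\dots,\mu_\ell).$$
This weight is dominant because $\mu_{k-1}>\mu_k$. It is chosen so that
$$\lambda^{(k-1)}=\mu,\qquad\lambda^{(k)}=\nu,\qquad\lambda_{k-1}=\lambda_k .$$
The pairs listed in Theorem B(3) are exactly those for which $\dim L=1$.

\subsection{A complex containing $\psi$}
Let $A$ be the enveloping algebra of $\fn$, and $S=\mathrm{Sym}(V^\vee)$. Thus $S=A$ for $GL(V)$, and $S=A/zA$ for $Sp(V)$. Let $P_\bullet$ be the minimal graded, $G$-equivariant free resolution of $L^\vee$ over $A$. It has length $\dim\fn$, and $P_j$ is generated by $H_j(\fn,L^\vee)=H^j(\fn,L)^\vee$. Put
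$$F_\bullet=S\ot_AP_\bullet,\qquad T^\bullet=\Hom_S(F_\bullet,S),$$
and let $d_j:F_j\to F_{j-1}$ be the differentials. By Kostant's theorem,
$$T^j=V_{\lambda^{(j)}}\ot S(j-\lambda_j)\qquad\text{for }j\le\ell.$$

For $GL(V)$, the complex $F_\bullet$ is a pure resolution of Eisenbud, Fl\o ystad and Weyman \cite{EFW}. Its derivation from Kostant's theorem, and the Heisenberg variant, are known, see \cite{ES}. Closely related symplectic complexes appear in \cite{SW} and \cite{CS}.

The homology of $F_\bullet$ is $\Tor^A_\bullet(S,L^\vee)$. For $GL(V)$ it reduces to $H_0=L^\vee$. For $Sp(V)$ it reduces to
\begin{equation}\label{homology}
H_0(F)=L^\vee/zL^\vee,\qquad H_1(F)=\ker(z|_{L^\vee})(-2).
\end{equation}
These modules have finite length. So $F_\bullet$ and $T^\bullet$ define exact complexes of vector bundles on $\PP V$. Moreover $\Ext^i_S(H_q(F),S)=0$ for $i<m$, and therefore
\begin{equation}\label{Texact}
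H^j(T^\bullet)=0\qquad\text{for }j<m.
\end{equation}
Note that $k<m$ for both groups.

\begin{prop}\label{resolution}
Up to a twist and a scalar, $\psi$ is the differential $T^{k-1}\to T^k$. Setting $t_j=\lambda_j-\lambda_{k-1}+k-1-j$, we have a resolution
$$0\to\ul{V_{\lambda^{(0)}}}(-t_0)\to\dots\to\ul{V_{\lambda^{(k-2)}}}(-t_{k-2})\to\ul U\to\cE\to0 .$$
The rank $r=\sum_{j<k}(-1)^{k-1-j}\dim V_{\lambda^{(j)}}$ is smaller than $a$ and $b$, and $\cE$ is stable.
\end{prop}

\begin{proof}
For $0\le j\le k$ the differential $T^j\to T^{j+1}$ is nonzero. Otherwise the previous one would be onto by \eqref{Texact}, contradicting minimality. The differential $T^{k-1}\to T^k$ is equivariant, and it is linear since $\lambda_{k-1}=\lambda_k$. So it is a nonzero multiple of $\psi$, and we get the resolution. The two neighboring differentials are nonzero, so $r<a$ and $r<b$.

Up to a shift, $\bigoplus_iH^0(\cE(i))$ is the kernel of $T^k\to T^{k+1}$. By \eqref{Texact} this is the image of $T^{k-1}$. So $U\to H^0(\cE)$ is onto, and it is injective since $U$ is irreducible. Proposition \ref{criterion} now applies.
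\end{proof}

This proves Theorem B(1).

\subsection{First order deformations}
Let $\EE^i$ be the $i$-th cohomology of the complex $\Hom_S(F_\bullet,F_\bullet)$, and $\EE^i_e$ its part of degree $e$. An element of $\EE^1_e$ is represented by a chain map, that is, by maps $\kappa_j:F_j\to F_{j-1}$ of degree $e$ with $d\kappa+\kappa d=0$. It is zero when $\kappa=dh-hd$ for some $h$.

\begin{lemma}\label{compare}
Sending $\kappa$ to the transpose of $\kappa_k$ defines equivariant injections
$$\EE^1_{-1}\hookrightarrow N_0,\qquad \EE^1_0\hookrightarrow\Def .$$
Both are bijective if $G=GL(V)$ or $k\ge3$. The second is also bijective if $\lambda=0$.
\end{lemma}

\begin{proof}
Let $e\in\{-1,0\}$. Since the complexes are exact on $\PP V$, a map $\kappa_k$ of degree $e$ is the transpose of an element of $N_{e+1}$ if and only if
\begin{equation}\label{cond}
d_{k-1}\kappa_kd_{k+1}=0 .
\end{equation}
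Chain maps satisfy this. The endomorphisms of degree $e$ of $F_k$ and $F_{k-1}$ are the constant matrices if $e=0$, and vanish if $e=-1$. So our two maps are well defined.

Suppose that $\kappa$ is sent to zero. After changing it by a homotopy, we have $\kappa_k=0$. Put $h_k=0$ and $h_{k-1}=0$. We solve $\kappa_j=d_jh_j-h_{j-1}d_j$ successively for $h_{k+1},h_{k+2},\dots$, using the exactness of $F_\bullet$ at $F_j$ for $j\ge k\ge2$. We solve it for $h_{k-2},\dots,h_0$ by transposing and using \eqref{Texact}. This proves injectivity.

Now let $\kappa_k$ satisfy \eqref{cond}. By \eqref{Texact} we can write $d_{k-1}\kappa_k=-\kappa_{k-1}d_k$, and continue downwards in the same way. In the other direction, $\kappa_kd_{k+1}$ induces a map $F_{k+1}\to H_{k-1}(F)$. If this map vanishes, we can write $\kappa_kd_{k+1}=-d_k\kappa_{k+1}$ and continue upwards.

When $G=GL(V)$ or $k\ge3$ we have $H_{k-1}(F)=0$. There remains the case $G=Sp(V)$, $k=2$, $\lambda=0$, $e=0$. Then $H_1(F)$ is concentrated in degree two by \eqref{homology}, while $F_3$ is generated in degrees at least three. So the map vanishes again.
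\end{proof}

We will compare $\EE^i$ with the cohomology of $\Hom_A(P_\bullet,P_\bullet)$, which is
$$\HH^i=\Ext^i_A(L^\vee,L^\vee)=H^i(\fn,\End L^\vee).$$
The point is that Kostant's theorem applies again, because $\End L^\vee$ is a $\hat\fg$-module. Let $c_\gamma$ be the multiplicity of $L_\gamma$ in $L\ot L^\vee$. Then for $i\le2$,
\begin{equation}\label{H}
\HH^i_e=\bigoplus_{\gamma\,:\ \gamma_i=e+i}V_{\gamma^{(i)}}^{\op c_\gamma}.
\end{equation}
Recall how the two descriptions of $\HH^1$ correspond. Consider a first order deformation of $L^\vee$, in which $y\in\fn$ acts as $y+t\,c(y)$, and let $d+t\kappa$ be the differential of a lifted resolution. Then the cocycle $c$ and the chain map $\kappa$ have the same class up to sign.

\subsection{Bigger spaces from a root vector}
Let $X\in\fg$ be a root vector for the highest root $\theta$. For both groups it acts on $V$ with rank one: $Xv=\xi(v)e_1$, for a linear form $\xi$ with $\xi(e_1)=0$. Equivariance gives $X\psi_v-\psi_vX=\xi(v)\psi_{e_1}$. Set
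$$\beta=\psi_{e_1}X=X\psi_{e_1}\in\Hom(U,W).$$
For $U=S_2V$ and $W=S_{21}V$, this is the matrix considered in \cite[\S4.2]{LM}.

\begin{prop}\label{beta}
All the matrices in $\psi(V)+\CC\beta$ have rank at most $r$, and $\beta$ lies in the image of $\EE^1_{-1}$. If $\dim L>1$, then $\beta$ is a nonzero highest weight vector of weight $\epsilon_1+\theta$, and $\psi(V)$ is not rank-critical.
\end{prop}

\begin{proof}
We have $X^2\psi_v-\psi_vX^2=2\xi(v)\beta$ and $X\beta=\beta X$. Therefore
$$e^{sX^2/2}\,\psi_v\,e^{-sX^2/2}=\psi_v+s\,\xi(v)\beta\qquad(s\in\CC).$$
So $\psi_v+y\beta$ has rank $r$ for all $y\in\CC$ when $\xi(v)\ne0$. By continuity its rank is always at most $r$.

Let $X$ act $S$-linearly on each $T^j$, through its action on the generators, and let $\delta$ be the differential of $T^\bullet$. Equivariance gives $[X,\delta]=\xi\,\partial_{e_1}\delta$. So the chain map $[X^2,\delta]$ is divisible by $2\xi$. The quotient is a chain map of degree $-1$, whose component $T^{k-1}\to T^k$ is $\beta$. Its transpose is the required element of $\EE^1_{-1}$.

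If $\beta\neq0$, it is a highest weight vector, being a product of two such. Its weight is not a weight of $V$, so $\beta\notin\psi(V)$. It remains to see that $\beta=0$ forces $\dim L=1$.

The kernel of $\psi_{e_1}$ is a proper subspace of $U$, stable under the Borel subgroup. So it does not contain a lowest weight vector $u$. If $\beta=0$, the nonzero vector $\psi_{e_1}(u)$ is killed by $X$. Its weight then pairs nonnegatively with the coroot $\theta^\vee$, that is, $\langle\mu,\theta^\vee\rangle\le1$. This means $\mu_1-\mu_m\le1$ for $GL(V)$, and $\mu_1\le1$ for $Sp(V)$. Since $\mu_{k-1}>\mu_k$, we get $\mu=(1^{k-1})$ up to twist, so $\dim L=1$.
\end{proof}

\section{General linear group}

\subsection{Tangent spaces}
Here $A=S$, so $\EE^i=\HH^i$. Also $\Def_0=0$ by equivariance. Lemma \ref{compare} and \eqref{H} give:

\begin{prop}\label{tangent}
As $GL(V)$-modules,
$$N_0=\bigoplus_{\gamma\,:\ \gamma_1=0}(S_{\gamma_0+1,\gamma_2,\dots,\gamma_m}V)^{\op c_\gamma},\qquad
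\Def=\bigoplus_{\gamma\,:\ \gamma_1=1}(S_{\gamma_0+1,\gamma_2,\dots,\gamma_m}V)^{\op c_\gamma}.$$
\end{prop}

If $\dim L=1$ then $N_0=V$, which recovers the rank-criticality of the Koszul spaces \cite{LM}. With Proposition \ref{beta}, this proves Theorem B(3) for $GL(V)$.

\subsection{Rigidity}
Up to twist, the pair $\mu=(p,1^{k-2})$, $\nu=(p,1^{k-1})$ corresponds to $\lambda=(p-1,0,\dots,0)$. The transposes of such pairs correspond to $\lambda=(0,\dots,0,1-p)$. So Theorem B(2) for $GL(V)$ is the following statement.

\begin{prop}
The map $\psi$ is rigid if and only if $\lambda_1=\lambda_m$ or $\lambda_0=\lambda_{m-1}$.
\end{prop}

\begin{proof}
In these two cases $L$ is, up to twist, a symmetric power or its dual. By the Pieri rule, the components of $L\ot L^\vee$ have highest weights $(j,0,\dots,0,-j)$. So $\Def=0$ and $\psi$ is rigid.

Suppose that neither equality holds. Put $q=m-1\ge2$, and let $E_{ij}$, $0\le i,j\le m$, be the matrix units of $\hat\fg$. Consider the following element of its enveloping algebra:
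$$Y=E_{0m}E_{1q}-E_{0q}E_{1m}.$$
It is a determinant with commuting entries. For the adjoint action it is a highest weight vector, of weight $\gamma=(1,1,0,\dots,0,-1,-1)$. In particular it has degree one and commutes with $\fn$.

We claim that $Y$ acts nontrivially on $L$, hence on $L^\vee$. It suffices to check this for its Hermitian adjoint. Let $u\in L$ be a highest weight vector, and let $w=(E_{m0}E_{q1}-E_{q0}E_{m1})u$. The commutation relations give
\begin{align*}
E_{1q}w&=(\lambda_1-\lambda_q)E_{m0}u-E_{10}E_{m1}u+E_{q0}E_{mq}u,\\
E_{0m}E_{1q}w&=(\lambda_1-\lambda_q)(\lambda_0-\lambda_m+1)u,\\
E_{1q}^2w&=2E_{10}E_{mq}u .
\end{align*}
If $\lambda_1>\lambda_q$, the second vector is nonzero. If $\lambda_1=\lambda_q$, our assumption gives $\lambda_0>\lambda_1$ and $\lambda_q>\lambda_m$, so the third is nonzero. Thus $w\ne0$, which proves the claim.

Now let $x\in V^\vee$ act on $L^\vee$ as $x+t\,x(e_1)Y$. These operators commute and have degree one, so they define a flat family of graded $S$-modules. By flatness, the resolution $F_\bullet$ lifts over $\CC[t]_{(t)}$. For small $t$ the lifted complex remains exact on $\PP V$, with the same ranks. Its $k$-th differential therefore gives a curve $\psi_t$ in $\cM$.

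The derivative of this curve at $t=0$ corresponds under Lemma \ref{compare} to the class of $\pm e_1\ot Y$ in $\HH^1_0$. The operator $Y$ is a highest weight vector of a copy of $L_\gamma$ in $\End L^\vee$, and $\gamma_0=\gamma_1$. So this class is nonzero by Kostant's theorem, and $\psi$ is not rigid.
\end{proof}

\subsection{Example: $\mu=(2^p,1^q)$ and $\nu=(2^p,1^{q+1})$}
Deformations were expected for this family in \cite[\S4.4]{LM}. Here $L=\wedge^p\CC^{m+1}$. The components of $L\ot L^\vee$ have highest weights $(1^j,0^{m+1-2j},-1^j)$ and multiplicity one, for $0\le j\le\min(p,m+1-p)$. So
$$\Def=\bigoplus_{j=2}^{\min(p,\,m+1-p)}S_{2,1^{j-2},0^{m+1-2j},-1^j}V .$$
The space is rigid for $p=1$ and not for $p\ge2$. For $p=2$ we find the module computed in \cite[\S4.3]{LM} when $q=0$.

No component has $\gamma_2=2$, so $\EE^2_0=0$. This space contains the obstructions to extending a deformation of the differential of $F_\bullet$ from one order to the next. So every vector of $N_1$ is tangent to a formal arc in $\cM$. Hence $\cM$ is smooth at $\psi$, and the orbit of $\psi$ has codimension $\dim\Def$.

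\subsection{Maximality}
The next proposition is Theorem B(4).

\begin{prop}
No larger subspace of $\Hom(U,W)$ containing $\psi(V)$ has constant rank.
\end{prop}

\begin{proof}
Suppose that $\psi$ extends to a map $\tilde\psi$ of constant rank $r$ on $V\op\CC$. Let $\tilde\cE$ be its image bundle on $\PP^m$, and $\tilde M$ its cokernel as a graded $S[y]$-module. The sheaf of $\tilde M$ is locally free, so the torsion submodule $\Gamma\subset\tilde M$ has finite length.

The module $M=\tilde M/y\tilde M$ is the cokernel of $T^{k-1}\to T^k$, up to a shift. It embeds in the free module $T^{k+1}$ by \eqref{Texact}, so $\Gamma\subset y\tilde M$. Since $\tilde M/\Gamma$ is torsion free, $\Gamma=y\Gamma$, and hence $\Gamma=0$. So $y$ is a nonzerodivisor on $\tilde M$, and $\tilde M$ has the same projective dimension $k$ as $M$. Thus $\tilde\cE$ has a resolution of length $k-1$ by sums of line bundles, and
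$$H^i(\tilde\cE(j))=0\qquad\text{for }1\le i\le m-k\text{ and all }j.$$

The cokernel of $d_k$ embeds in $F_{k-2}$ and has projective dimension $m-k+1$. So the same argument for the transpose gives $H^i(\tilde\cE^\vee(j))=0$ for $1\le i\le k-1$. By Serre duality $\tilde\cE$ has no intermediate cohomology, and by Horrocks' criterion \cite[I.2.3]{OSS} it is a sum of line bundles. Then so is $\cE$. This is impossible, since $\cE$ is stable and its slope is not an integer by Remark \ref{slopes}.
\end{proof}

\section{Symplectic group}

\subsection{A connecting map}
The complex $\Hom_S(F_\bullet,F_\bullet)$ is the quotient of $\Hom_A(P_\bullet,P_\bullet)$ by the nonzerodivisor $z$. This gives exact sequences
$$\HH^1_{e-2}\longrightarrow\HH^1_e\longrightarrow\EE^1_e\stackrel{\partial}{\longrightarrow}\HH^2_{e-2}.$$
Dominant weights of $\hat\fg$ now have nonnegative entries. So for $i\le 2$ we have $\HH^i_e=0$ when $e<-i$, by \eqref{H}. We obtain an identification $\EE^1_{-1}=\HH^1_{-1}$ and an exact sequence
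\begin{equation}\label{les}
0\longrightarrow\HH^1_0\longrightarrow\EE^1_0\stackrel{\partial}{\longrightarrow}\HH^2_{-2}.
\end{equation}
For $x\in V^\vee$, define $x^\sharp\in V$ by $[x,y]=x^\sharp(y)z$ for all $y\in\fn$. This is an equivariant isomorphism $V^\vee\simeq V$.

\begin{lemma}\label{connect}
For $x\in V^\vee$ and $\alpha\in\EE^1_{-1}=\HH^1_{-1}$, we have $\partial(x\alpha)=\pm\,x^\sharp\wedge\alpha$.
\end{lemma}

\begin{proof}
Write maps between the $P_j$ as matrices over $A$, and let $d$ be the differential of $P_\bullet$. Represent $\alpha$ by $\kappa$, with $d\kappa+\kappa d=0$. Let $D=z^{-1}[x,\cdot\,]$, a derivation of $A$. The matrix $x\kappa$ lifts a representative of $x\alpha$, and
$$d(x\kappa)+(x\kappa)d=(dx-xd)\kappa=-z\,D(d)\,\kappa .$$
So $\partial(x\alpha)$ is, up to sign, the product of the classes of $D(d)$ and $\kappa$.

The automorphism $e^{tD}$ of $A$ sends $y\in\fn$ to $y+t\,x^\sharp(y)$. Applied to the entries of $d$, it gives a resolution of the twist of $L^\vee$ by the character $-tx^\sharp$. Hence $D(d)$ represents $\pm x^\sharp\ot\mathrm{Id}$. Multiplication by this class is the wedge product with $x^\sharp$, up to sign.
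\end{proof}

\subsection{Case $\lambda\ne0$}
By Proposition \ref{beta}, the space $\psi(V)$ is not rank-critical. The same matrix $\beta$ gives explicit deformations.

\begin{prop}
Suppose that $\lambda\ne0$, and let $x^\sharp=e_2$. The maps $v\mapsto\psi_v+t\,x(v)\beta$ have constant rank $r$ for small $t$, and the class of $x\beta$ is not in $\Def_0$. So $\psi$ is not rigid.
\end{prop}

\begin{proof}
The rank is at most $r$ by Proposition \ref{beta}. It is at least $r$ for small $t$, since $\PP V$ is compact.

By the same proposition, $\beta$ is a highest weight vector of weight $3\epsilon_1$ in $\HH^1_{-1}$. By \eqref{H}, such vectors come from the components $L_\gamma$ with $\gamma=(2,0,\dots,0)$. So $\beta$ is the class of $e_1\ot u$, where $u\ne0$ has weight $(0,2,0,\dots,0)$ in some copy of $L_\gamma\subset\End L^\vee$. By Lemma \ref{connect}, $\partial(x\beta)$ is the class of $\pm e_1\wedge e_2\ot u$. This is nonzero by Kostant's theorem with $j=2$.

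By Lemma \ref{compare}, $x\beta$ is then nonzero in $\Def$. Its weight $3\epsilon_1+\epsilon_2$ does not occur in $V^\vee\ot V$, so it does not occur in the quotient $\Def_0$.
\end{proof}

\subsection{Case $\lambda=0$}
The following proposition completes the proof of Theorem B.

\begin{prop}
For $2\le k\le\ell$, the space $V\subset\Hom(\wedge^{\langle k-1\rangle}V,\wedge^{\langle k\rangle}V)$ is rigid and rank-critical.
\end{prop}

\begin{proof}
By \eqref{H} we have $\HH^1_{-1}=V$, $\HH^1_0=0$ and $\HH^2_{-2}=\wedge^{\langle2\rangle}V$. The partial derivatives of the differential of $F_\bullet$ are chain maps of degree $-1$. So the image of $\EE^1_{-1}$ in $N_0$ contains $\psi(V)$, and equals it for dimension reasons.

By Lemma \ref{compare} and \eqref{les}, $\partial$ embeds $\Def=\EE^1_0$ in the irreducible module $\HH^2_{-2}$. By Lemma \ref{connect}, $\partial(\Def_0)$ contains the nonzero class of $e_1\wedge e_2$. So $\Def=\Def_0$, and $\psi$ is rigid.

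If $k\ge3$, Lemma \ref{compare} also gives $N_0=\psi(V)$. If $k=2$, then $U=V$ and $W=\wedge^2V/\CC\omega$, where $\omega$ is the invariant bivector. Lift an element of $N_0$ to a linear map $B:V\to\wedge^2V$. Since $v\in\ker\psi_v$, we have $B(v)\in v\wedge V+\CC\omega$, and so
$$v\wedge B(v)=c(v)\,v\wedge\omega$$
for some scalar $c(v)$. As $m\ge4$, the product $v\wedge\omega$ is nonzero for $v\neq 0$. So $c$ is regular on $V\setminus0$ and homogeneous of degree one, hence linear. The exactness of the Koszul complex gives a vector $w$ such that $B(v)-c(v)\omega=w\wedge v$ for all $v$. Thus $N_0=\psi(V)$ again, and $\psi(V)$ is rank-critical.
\end{proof}

\end{document}
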